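\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{An elementary proof of Bergman-space regularity\\ for the heat equation with boundary white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Micu, Roven\c ta and Tucsnak proved that the heat equation on an interval, with white noise in its Dirichlet or Neumann boundary data, has continuous trajectories in weighted Bergman spaces on a rhombus, for all weight exponents $\delta\in(0,1)$ and half-angles $\Theta\in(0,\frac\pi4)$. They also proved that this fails for $\delta=0$ and for $\Theta=\frac\pi4$. We give a short, self-contained proof of these results. The rhombus is a union of broken lines, and on each of them the heat semigroup is controlled by Young's convolution inequality. The noise is treated path by path, using only the H\"older continuity of Brownian motion. No control theory, resolvent estimate or approximation theorem is needed.
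\end{abstract}

\noindent{\small\textbf{MSC2020:} 35R60, 60H15, 30H20.\quad
\textbf{Keywords:} heat kernel, boundary noise, Bergman spaces.}

\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the holomorphic regularity of the heat equation with boundary noise directly from a Gaussian bound on the heat kernel. We study the system
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\partial_t\psi(t,x)=\partial_x^2\psi(t,x) &\qquad(t>0,\ x\in(0,\pi)),\\[2pt]
\psi(t,0)=\dot W^0_t,\quad \psi(t,\pi)=\dot W^\pi_t &\qquad(t>0),\\[2pt]
\psi(0,x)=\psi_0(x)&\qquad(x\in(0,\pi)),
\end{array}\right.
\end{equation}
driven by two independent standard real Brownian motions $W^0$ and $W^\pi$, together with its Neumann counterpart.

Da Prato and Zabczyk \cite{DZ} solved \eqref{dir} in Sobolev spaces of negative order. Weighted $L^p$ spaces were later used by Al\`os and Bonaccorsi \cite{AB}, by Brze\'zniak, Goldys, Peszat and Russo \cite{BGPR} and by Goldys and Peszat \cite{GP}. When the noises are replaced by $L^2$ controls, Hartmann and Orsoni \cite{HO} showed that the reachable states form the Bergman space of the square with diagonal $[0,\pi]$. Starting from this fact, Micu, Roven\c ta and Tucsnak \cite{MRT} obtained the following result, stated precisely in Section~\ref{sec:main}.

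\medskip
\noindent\emph{The trajectories of \eqref{dir} are continuous in a weighted Bergman space on every rhombus with diagonal $[0,\pi]$ which is thinner than the square. The weight cannot be removed, and the rhombus cannot be replaced by the square.}
\medskip

The proof in \cite{MRT}, the only one we know, uses null controllability, the description of the reachable space and the separation of singularities from \cite{HO}, and Hilbert--Schmidt criteria for stochastic convolutions. Its longest step shows, by resolvent estimates and a density argument, that the Laplacian generates an analytic semigroup on the Bergman space. The Neumann case requires a second generation theorem and weighted Hardy and Poincar\'e inequalities.

The proof below uses none of these tools. Our main observation is that the rhombus is foliated by broken lines joining $0$ to $\pi$, and that on each line the Dirichlet heat kernel is dominated by a real Gaussian, even after conjugation by the weight. This gives strong continuity of the semigroup. Its analyticity, an additional result of \cite{MRT}, is not needed for the main theorems and is not reproved here.

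Several ingredients come from earlier work. The closest is that of Ervedoza and Tendani-Soler \cite[Section~2]{ET}, who move the heat convolution onto a broken line through the point of evaluation in order to bound the heat semigroup of the whole line in the supremum norm on a rhombus. We use the same contour, but regard the resulting integral as an operator on a weighted $L^2$ space of that contour, in the spirit of the convolution operators on Lipschitz curves of McIntosh and Qian \cite{MQ}. That the vanishing of the Dirichlet kernel at the boundary allows large power weights is known on the real half-space, see Lindemulder and Veraar \cite{LV}. Pathwise treatments of stochastic convolutions, through H\"older continuity or integration by parts, are found in Gubinelli, Lejay and Tindel \cite{GLT} and in Pronk and Veraar \cite{PV}. Finally, the divergent integral behind sharpness and the idea of differentiating the Neumann problem are taken from \cite{MRT}.

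\section{Notation and roadmap to the main results}\label{sec:main}

\subsection{Notation and statement of the main results}

Let $m(x)=\min\{x,\pi-x\}$ for $x\in[0,\pi]$. For $\Theta\in(0,\frac\pi4]$ and $\delta\ge0$ we set
\[
D_\Theta=\{x+iy\ |\ 0<x<\pi,\ |y|<m(x)\tan\Theta\},\qquad \rho_\delta(s)=|s|^\delta|\pi-s|^\delta .
\]
The Bergman space $A^2_\delta(D_\Theta)$ is the Hilbert space of holomorphic functions on $D_\Theta$ which are square integrable for $\rho_\delta\dd A$, where ${\rm d}A$ is the area measure. The space $A^{1,2}_\delta(D_\Theta)$ consists of those $f$ for which both $f$ and $f'$ lie in $A^2_\delta(D_\Theta)$, with the natural Hilbert norm. A distribution on $(0,\pi)$ is said to belong to one of these spaces if it is the restriction of an element of that space. Mild solutions are recalled in Section~\ref{sec:back}.

The two theorems below contain Theorems~2.2 and~2.3 of \cite{MRT}. The sharpness statements are given in an almost sure form, valid for every initial state.

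\begin{theorem}\label{thD}
Let $\delta\in(0,1)$ and $\Theta\in(0,\frac\pi4)$, and let $\psi$ be the mild solution of \eqref{dir}.
\begin{enumerate}
\item[\rm(a)] If $\psi_0\in A^2_\delta(D_\Theta)$, then $\psi$ takes values in $A^2_\delta(D_\Theta)$ and has a version with paths in $C([0,\infty);A^2_\delta(D_\Theta))$.
\item[\rm(b)] If $\psi_0\in W^{-1,2}(0,\pi)$ and $t>0$, then almost surely $\psi(t)$ belongs neither to $A^2_0(D_\Theta)$ nor to $A^2_\delta(D_{\pi/4})$.
\end{enumerate}
\end{theorem}

The Neumann problem is obtained from \eqref{dir} by changing the boundary conditions to
\begin{equation}\label{neu}
\partial_x\psi(t,0)=\dot W^0_t,\qquad \partial_x\psi(t,\pi)=\dot W^\pi_t\qquad\qquad(t>0).
\end{equation}

\begin{theorem}\label{thN}
Let $\delta\in(0,1)$ and $\Theta\in(0,\frac\pi4)$, and let $\psi$ be the mild solution of the Neumann problem.
\begin{enumerate}
\item[\rm(a)] If $\psi_0\in A^{1,2}_\delta(D_\Theta)$, then $\psi$ takes values in $A^{1,2}_\delta(D_\Theta)$ and has a version with paths in $C([0,\infty);A^{1,2}_\delta(D_\Theta))$.
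\item[\rm(b)] If $\psi_0\in L^2(0,\pi)$ and $t>0$, then almost surely $\psi(t)$ belongs neither to $A^{1,2}_0(D_\Theta)$ nor to $A^{1,2}_\delta(D_{\pi/4})$.
\end{enumerate}
\end{theorem}

From now on $\delta\in(0,1)$ and $\Theta\in(0,\frac\pi4)$ are fixed, and we write
\[
a=\tan\Theta\in(0,1),\qquad D=D_\Theta,\qquad X=A^2_\delta(D),\qquad \|\cdot\|=\|\cdot\|_X .
\]
The letter $C$ denotes constants depending only on $\delta$ and $\Theta$.

\subsection{Roadmap of the proof}

After collecting some formulas in Section~\ref{sec:back}, we proceed in three steps.
\begin{enumerate}
\item In Section~\ref{sec:semi} we show that the contribution of the initial state is continuous in $X$.
\item In Section~\ref{sec:D} we write the contribution of the noise as an absolutely convergent integral in $X$, and we estimate its pointwise variance from below. This proves Theorem~\ref{thD}.
\item In Section~\ref{sec:N} we deduce Theorem~\ref{thN} by taking a primitive.
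\end{enumerate}
The Appendix contains the consequences of the mean value inequality used along the way.

\section{Some background on mild solutions and Bergman spaces}\label{sec:back}

An element $f$ of $W^{-1,2}(0,\pi)$ is determined by its coefficients $f_n=\langle f,\sin(n\,\cdot)\rangle$, $n\ge1$, which are $O(n)$. The mild solution of \eqref{dir}, in the sense of \cite{DZ}, is the $W^{-1,2}(0,\pi)$-valued process given by the variation of constants formula. Written in coefficients, this formula is
\begin{equation}\label{mildD}
(\psi(t))_n=\e^{-n^2t}(\psi_0)_n+n\int_0^t\e^{-n^2(t-\sigma)}\bigl({\rm d}W^0_\sigma-(-1)^n{\rm d}W^\pi_\sigma\bigr)\qquad(n\ge1).
\end{equation}
Likewise, the mild solution of the Neumann problem is the $L^2(0,\pi)$-valued process whose coefficients $c_n(t)=\int_0^\pi\psi(t,x)\cos(nx)\dd x$ satisfy
\begin{equation}\label{mildN}
c_n(t)=\e^{-n^2t}c_n(0)-\int_0^t\e^{-n^2(t-\sigma)}\bigl({\rm d}W^0_\sigma-(-1)^n{\rm d}W^\pi_\sigma\bigr)\qquad(n\ge0).
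\end{equation}

For $t>0$ and $z\in\mathbb C$, the periodic heat kernel has two expressions, related by Poisson's summation formula:
\begin{equation}\label{H}
H_t(z)=\frac1{\sqrt{4\pi t}}\sum_{j\in\Z}\e^{-(z+2\pi j)^2/(4t)}=\frac1{2\pi}\sum_{n\in\Z}\e^{-n^2t+inz}.
\end{equation}
From it we form the Dirichlet heat kernel and the boundary kernel,
\begin{align}
p_t(s,w)&=H_t(s-w)-H_t(s+w)=\frac2\pi\sum_{n\ge1}\e^{-n^2t}\sin(ns)\sin(nw),\label{p}\\
k_t(s)&=-2H_t'(s)=\frac2\pi\sum_{n\ge1}n\,\e^{-n^2t}\sin(ns).\label{k}
\end{align}
The Dirichlet heat semigroup $(\T_t)_{t\ge0}$ is strongly continuous on $W^{-1,2}(0,\pi)$ and is given for $t>0$ by
\begin{equation}\label{T}
(\T_tf)(s)=\frac2\pi\sum_{n\ge1}\e^{-n^2t}f_n\sin(ns)=\langle f,p_t(s,\cdot)\rangle .
\end{equation}
This series converges locally uniformly for $(t,s)\in(0,\infty)\times\mathbb C$. Hence $\T_tf$ is entire for $t>0$, and $t\mapsto\T_tf$ is continuous from $(0,\infty)$ to $X$.

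We need the following elementary facts about $X$, which are proved in the Appendix.

\begin{lemma}\label{berg}
For $s=x+iy\in D$, let $d(s)=a\,m(x)-|y|$.
\begin{enumerate}
\item[\rm(a)] We have $|f(s)|\le C\,d(s)^{-1-\delta/2}\|f\|$ for all $f\in X$ and $s\in D$.
\item[\rm(b)] The pairing $\langle f,\varphi\rangle=\int_0^\pi f\varphi\dd x$ embeds $X$ continuously in $W^{-1,2}(0,\pi)$.
\item[\rm(c)] The operator $(Jf)(s)=\int_{\pi/2}^sf(w)\dd w$ is bounded from $X$ to $A^{1,2}_\delta(D)$ and from $X$ to $L^2(0,\pi)$.
\end{enumerate}
\end{lemma}

\section{From broken lines to the heat semigroup on Bergman spaces}\label{sec:semi}

The goal of this section is the following result.

\begin{proposition}\label{semi}
For every $f\in X$, the map $t\mapsto\T_tf$ is continuous from $[0,\infty)$ to $X$.
\end{proposition}

Let $h$ be the odd, $2\pi$-periodic extension of $m$ to $\mathbb R$, and consider the broken lines
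\[
\gamma_\kappa(x)=x+i\kappa h(x)\qquad\qquad(x\in\mathbb R,\ |\kappa|<a).
\]
The map $(x,\kappa)\mapsto\gamma_\kappa(x)$ is a bijection from $(0,\pi)\times(-a,a)$ onto $D$, with Jacobian $m(x)$. On $D$, the numbers $|s|$ and $|\pi-s|$ are comparable to $\Re s$ and $\pi-\Re s$, so $\rho_\delta(s)$ is comparable to $m(\Re s)^\delta$. Therefore, up to constants depending only on $\delta$,
\begin{equation}\label{norm}
\|f\|^2\asymp\int_{-a}^a\int_0^\pi m(x)^{1+\delta}\,|f(\gamma_\kappa(x))|^2\dd x\dd\kappa .
\end{equation}

Two lemmas prepare the proof. We write $|u|_*=\operatorname{dist}(u,2\pi\Z)$ and $c=(1-a^2)/16>0$.

\begin{lemma}\label{gauss}
Let $0\le\ell\le3$ and $0<t\le1$. If $z=u+iv$ with $|v|\le a|u|_*$, then
\[
|H^{(\ell)}_t(z)|\le C\,t^{-(\ell+1)/2}\,\e^{-c|u|_*^2/t}.
\]
\end{lemma}

\begin{proof}
By periodicity we may assume that $|u|\le\pi$. By \eqref{H}, there is a polynomial $P_\ell$ such that
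\[
H_t^{(\ell)}(z)=t^{-(\ell+1)/2}\sum_{j\in\Z}P_\ell(\zeta_j)\,\e^{-\zeta_j^2/4},\qquad \zeta_j=\frac{z+2\pi j}{\sqrt t}.
\]
Since $|\Im\zeta_j|\le a|\Re\zeta_j|$, we have $\Re(\zeta_j^2)\ge(1-a^2)(\Re\zeta_j)^2$, so the $j$-th term of the sum has modulus at most $C\e^{-2c(u+2\pi j)^2/t}$. Moreover $|u+2\pi j|\ge\max\{|u|,\pi|j|\}$. The $j$-th term is thus bounded by $C\e^{-cu^2/t}\e^{-c\pi^2j^2}$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{kernel}
Let $g_t(u)=t^{-1/2}\e^{-cu^2/(2t)}$. For $0<t\le1$, $|\kappa|<a$ and $x,y\in(0,\pi)$ we have
\[
|p_t(\gamma_\kappa(x),\gamma_\kappa(y))|\le C\min\Bigl\{1,\frac{m(y)}{m(x)}\Bigr\}\,g_t(x-y).
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_\kappa$. As $h$ is $1$-Lipschitz and $2\pi$-periodic, $|h(x)-h(\eta)|\le|x-\eta|_*$ for every real $\eta$. Hence Lemma~\ref{gauss} applies to $z=\gamma(x)-\gamma(\eta)$. Since $\gamma$ is odd, the quantity to be estimated is
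\[
P:=H_t(\gamma(x)-\gamma(y))-H_t(\gamma(x)-\gamma(-y))=-\int_{-y}^{y}H_t'(\gamma(x)-\gamma(\eta))\,\gamma'(\eta)\dd\eta .
\]
We have $|x+y|_*\ge|x-y|=|x-y|_*$, so the first expression gives $|P|\le Cg_t(x-y)$. This proves the lemma when $m(x)\le2m(y)$.

Suppose that $m(x)>2m(y)$. Replacing $(x,y,\kappa)$ by $(\pi-x,\pi-y,-\kappa)$ changes neither side of the claimed inequality, because $p_t(\pi-s,\pi-w)=p_t(s,w)$. We may therefore assume that $y=m(y)$. Then $x>2y$, so $m(x)\le x\le2(x-y)$. Also $|x-\eta|_*\ge x-y$ whenever $|\eta|\le y$. The second expression for $P$ now gives
\[
|P|\le C\,\frac yt\,\e^{-c(x-y)^2/t}\le C\,\frac{m(y)}{m(x)}\,\frac{x-y}{t}\,\e^{-c(x-y)^2/t}\le C\,\frac{m(y)}{m(x)}\,g_t(x-y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semi}]
Let $f\in X$, $0<t\le1$, $|\kappa|<a$ and $s\in D$. By \eqref{T} and Lemma~\ref{berg}(b), $(\T_tf)(s)$ is the integral of $p_t(s,w)f(w)$ over $w\in(0,\pi)$. We move this path to $\gamma_\kappa$. On the triangle between the two paths, $d(w)\ge(a-|\kappa|)\,m(\Re w)$. The entire function $p_t(s,\cdot)$ vanishes at $0$ and $\pi$, so by Lemma~\ref{berg}(a) the integrand is $O(m(\Re w)^{-\delta/2})$ on this triangle. Cutting off the corners along $\Re w=\varepsilon$ and $\Re w=\pi-\varepsilon$ thus produces errors $O(\varepsilon^{1-\delta/2})$, and Cauchy's theorem yields
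\[
(\T_tf)(s)=\int_0^\pi p_t(s,\gamma_\kappa(y))\,f(\gamma_\kappa(y))\,\gamma_\kappa'(y)\dd y .
\]
Take $s=\gamma_\kappa(x)$ and $\beta=\frac{1+\delta}2\in(0,1)$. Since $\min\{1,\lambda\}\le\lambda^\beta$ for $\lambda>0$, Lemma~\ref{kernel} implies that
\[
m(x)^\beta\,|(\T_tf)(\gamma_\kappa(x))|\le C\int_0^\pi g_t(x-y)\,m(y)^\beta\,|f(\gamma_\kappa(y))|\dd y .
\]
The norm of $g_t$ in $L^1(\mathbb R)$ does not depend on $t$. We apply Young's inequality in $L^2(0,\pi)$, take squares and integrate in $\kappa$. By \eqref{norm}, the result is
\begin{equation}\label{bound}
\|\T_tf\|\le C\|f\|\qquad\qquad(0<t\le1).
\end{equation}

Continuity for $t>0$ was noted after \eqref{T}. At $t=0$ we use a standard argument, compare \cite[Theorem~I.5.8]{EN}. By \eqref{bound}, the subspace $X_0=\{f\in X\ |\ \lim_{t\to0}\|\T_tf-f\|=0\}$ is closed, hence weakly closed. For $f\in X$ it contains every $\T_\varepsilon f$ with $\varepsilon>0$, by the semigroup property and the continuity at time $\varepsilon$. As $\varepsilon\to0$, these functions are bounded in the Hilbert space $X$ and converge to $f$ in $W^{-1,2}(0,\pi)$. By Lemma~\ref{berg}(b) they converge weakly to $f$ in $X$. Thus $X_0=X$.
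\end{proof}

\section{Proof of Theorem~\ref{thD}}\label{sec:D}

Let $W$ be either $W^0$ or $W^\pi$, extended by zero to negative times. After discarding a null set, its paths are H\"older continuous of every order $\alpha<\frac12$ on bounded intervals. If $\varphi\in C^1[0,\infty)$ tends to zero at infinity and $\varphi'$ is integrable, then integration by parts gives, almost surely,
\begin{equation}\label{parts}
\int_0^t\varphi(t-\sigma)\dd W_\sigma=\varphi(0)W_t+\int_0^t\varphi'(r)W_{t-r}\dd r=\int_0^\infty(W_{t-r}-W_t)\,\varphi'(r)\dd r .
\end{equation}
We use the last expression to construct the contribution of the noise.

\begin{proposition}\label{noise}
For every path of $W$, the Bochner integral
\[
V_W(t)=\int_0^\infty(W_{t-r}-W_t)\,\partial_rk_r\dd r\qquad\qquad(t\ge0)
\]
defines an element $V_W$ of $C([0,\infty);X)$.
\end{proposition}

\begin{proof}
By \eqref{k}, the map $r\mapsto\partial_rk_r=-2H_r'''$ is continuous from $(0,\infty)$ to $X$, and $\|\partial_rk_r\|\le C\e^{-r}$ for $r\ge1$. For $r\le1$, Lemma~\ref{gauss} and \eqref{norm} give
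\[
\|\partial_rk_r\|^2\le Cr^{-4}\int_0^\infty x^{1+\delta}\e^{-2cx^2/r}\dd x=Cr^{-3+\delta/2}.
\]
Choose $\alpha\in(\frac12-\frac\delta4,\frac12)$. Then $\min\{r,1\}^\alpha\|\partial_rk_r\|$ is integrable on $(0,\infty)$. For each path and each $\tau>0$ there is $M$ such that $|W_{t-r}-W_t|\le M\min\{r,1\}^\alpha$ for all $t\in[0,\tau]$ and $r>0$. The conclusion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
Define
\[
Z(t,s)=V_{W^0}(t)(s)+V_{W^\pi}(t)(\pi-s).
\]
The reflection $f\mapsto f(\pi-\cdot)$ is an isometry of $X$, so $Z$ has paths in $C([0,\infty);X)$. The functional $f\mapsto f_n$ is bounded on $X$ and takes the value $n\e^{-n^2r}$ at $k_r$. Hence \eqref{parts} shows that the $n$-th coefficient of $V_W(t)$ is $n\int_0^t\e^{-n^2(t-\sigma)}\dd W_\sigma$. The reflection multiplies the $n$-th coefficient by $-(-1)^n$. Comparing with \eqref{mildD}, we find that for every $\psi_0\in W^{-1,2}(0,\pi)$ and $t\ge0$,
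\begin{equation}\label{decomp}
\psi(t)=\T_t\psi_0+Z(t,\cdot)\qquad\text{almost surely}.
\end{equation}
Together with Proposition~\ref{semi}, this proves (a).

To prove (b), fix $t>0$ and let $(\delta',\Theta')$ be $(0,\Theta)$ or $(\delta,\frac\pi4)$. Point evaluations are bounded on $X$, so the value $Z(t,s)$ is given by scalar integrals which do not depend on $\Theta$. As $\Theta<\frac\pi4$ is arbitrary, $Z(t,\cdot)$ is holomorphic on $D_{\pi/4}$. Since $\T_t\psi_0$ is entire, by \eqref{decomp} and the identity theorem it suffices to show that
\[
Q:=\int_{D_{\Theta'}}|Z(t,s)|^2\rho_{\delta'}(s)\dd A(s)=\infty\qquad\text{almost surely}.
\]

We first show that $\E Q=\infty$. For $s\in D_{\pi/4}$, the function $\varphi(r)=k_r(s)$ is admissible in \eqref{parts}: it and its derivative tend to zero as $r\to0$ by Lemma~\ref{gauss}, and decay exponentially as $r\to\infty$ by \eqref{k}. So $Z(t,s)$ is a sum of two independent Wiener integrals. Its real and imaginary parts are centered Gaussian variables, and
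\[
\E|Z(t,s)|^2\ge\int_0^t|k_r(s)|^2\dd r .
\]
Let $s=R\e^{i\theta}$ with $|\theta|<\Theta'$ and $0<R<R_0:=\min\{1,\sqrt t\}$. Then $s\in D_{\Theta'}$, and $q=\Re(s^2)=R^2\cos2\theta$ lies in $(0,\min\{1,t\})$. By \eqref{H},
\[
k_r(s)=\frac1{2\sqrt\pi\,r^{3/2}}\sum_{j\in\Z}(s+2\pi j)\,\e^{-(s+2\pi j)^2/(4r)} .
\]
For $j\ne0$ we have $\Re\bigl((s+2\pi j)^2\bigr)\ge j^2$, so the total contribution of these terms to $k_r(s)$ is bounded, uniformly in $s$ and in $r\in(0,1]$. Using $|z+w|^2\ge\frac12|z|^2-|w|^2$ and substituting $r=qu$, we obtain
\[
\E|Z(t,s)|^2\ge\frac{R^2}{8\pi}\int_0^q r^{-3}\e^{-q/(2r)}\dd r-C=\frac{c_0}{R^2\cos^22\theta}-C,
\]
where $c_0=\frac1{8\pi}\int_0^1u^{-3}\e^{-1/(2u)}\dd u>0$. Since $\rho_{\delta'}(s)\ge R^{\delta'}$, it follows that
\[
\E Q\ge c_0\int_0^{R_0}R^{\delta'-1}\dd R\int_{-\Theta'}^{\Theta'}\frac{{\rm d}\theta}{\cos^22\theta}-C=\infty ,
\]
because the first integral diverges if $\delta'=0$ and the second if $\Theta'=\frac\pi4$.

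We conclude with a classical Gaussian argument. Suppose that the event $F=\{Q\le L\}$ has probability $p>0$ for some finite $L$. A standard normal variable $N$ satisfies $\mathbb P(|N|\le p/2)\le p/2$, so $\E[\mathbf 1_FN^2]\ge(p/2)^3$. Applied to the real and imaginary parts of $Z(t,s)$, this gives $\E[\mathbf 1_F|Z(t,s)|^2]\ge(p/2)^3\,\E|Z(t,s)|^2$. Integrating in $s$, we reach the contradiction
\[
L\ge\E[\mathbf 1_FQ]\ge(p/2)^3\,\E Q=\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thN}}\label{sec:N}

\begin{proof}[Proof of Theorem~\ref{thN}]
Let $\psi$ be the mild solution of the Neumann problem with $\psi_0\in L^2(0,\pi)$. The distribution $\partial_x\psi(t)\in W^{-1,2}(0,\pi)$ has sine coefficients $-nc_n(t)$. By \eqref{mildN} they satisfy \eqref{mildD}, so $\partial_x\psi$ is the mild solution of \eqref{dir} with initial state $\psi_0'$. Assertion (b) therefore follows from Theorem~\ref{thD}(b).

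Now let $\psi_0\in A^{1,2}_\delta(D)$. Then $\psi_0'\in X$, and $\psi_0=\psi_0(\frac\pi2)+J\psi_0'$ lies in $L^2(0,\pi)$ by Lemma~\ref{berg}(c). By Theorem~\ref{thD}(a), $\partial_x\psi$ has a version $v$ with paths in $C([0,\infty);X)$. For each $t$, almost surely, $\psi(t)-Jv(t)$ has zero derivative on $(0,\pi)$ and is thus a constant. Formula \eqref{mildN} with $n=0$ determines this constant:
\[
\psi(t)=Jv(t)+\frac1\pi\left(\int_0^\pi\psi_0\dd x+W^\pi_t-W^0_t-\int_0^\pi Jv(t)\dd x\right).
\]
By Lemma~\ref{berg}(c), the right-hand side has paths in $C([0,\infty);A^{1,2}_\delta(D))$. This proves (a).
\end{proof}

\section{Appendix: Pointwise estimates on a rhombus}

\begin{proof}[Proof of Lemma~\ref{berg}]
(a) The distance from $s$ to $\partial D$ is $2r$, where $r=\frac12d(s)\cos\Theta$. For $w$ in the disc with center $s$ and radius $r$, both $|w|$ and $|\pi-w|$ are at least $r$, and one of them is at least $\frac\pi2$. So $\rho_\delta\ge r^\delta$ on this disc, and the mean value inequality gives $\pi r^2|f(s)|^2\le r^{-\delta}\|f\|^2$.

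(b) If $\varphi\in W^{1,2}_0(0,\pi)$, then $|\varphi(x)|\le m(x)^{1/2}\|\varphi'\|_{L^2}$. By (a),
\[
\int_0^\pi|f\varphi|\dd x\le C\|f\|\,\|\varphi'\|_{L^2}\int_0^\pi m(x)^{-(1+\delta)/2}\dd x,
\]
and the last integral is finite because $\delta<1$. Injectivity follows from the identity theorem.

(c) To compute $(Jf)(x+iy)$, integrate horizontally from $\frac\pi2$ to $x$ and then vertically. Along these two segments $d$ decreases at the rates $a$ and $1$, respectively. Hence, by (a),
\[
|(Jf)(s)|\le C\|f\|\int_{d(s)}^\infty u^{-1-\delta/2}\dd u\le C\,d(s)^{-\delta/2}\|f\| .
\]
Since $\delta<1$, the function $d^{-\delta}$ is integrable both on $D$ and on $(0,\pi)$. It remains to note that $\rho_\delta$ is bounded and that $(Jf)'=f$.
\end{proof}

\end{document}
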